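# Sharp rates for uniform estimation in stochastic block models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castillo and Orbanz showed that a single connectivity parameter of a stochastic block model with $n$ vertices and $k$ classes cannot be estimated with quadratic risk below order $k/n$. We prove that the worst-case rate in their model is exactly $k\log k/n$ for all $k\le\sqrt n$. The upper bound needs no separation or rank condition. For larger $k$ we prove a lower bound of order $k^3/n^2$, which rules out consistency once $k\ge n^{2/3}$. We also determine the minimax rate for estimating the whole connectivity matrix in the maximum norm.

## 1. Introduction

In the stochastic block model (SBM) with proportions $\pi$ and symmetric connectivity matrix $M$, the hidden labels $\sigma(1),\dots,\sigma(n)$ are i.i.d. with law $\pi$. Given the labels, the edges $X_{ij}=X_{ji}$, $i<j$, are independent Bernoulli variables with means $M_{\sigma(i)\sigma(j)}$. We put $X_{ii}=0$. Throughout, $2\le k\le n$, and the constants $c,C$ and those implied by $O(\cdot)$ and $\asymp$ are universal.

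Castillo and Orbanz [CO] take $\pi$ uniform on $[k]$ and
$$
M^\theta=\begin{pmatrix}Q^\theta&A\\A^{\mathsf T}&B\end{pmatrix},\qquad
Q^\theta=\begin{pmatrix}\frac12+\theta&\frac12-\theta\\ \frac12-\theta&\frac12+\theta\end{pmatrix}.
$$
Here $A$ has two equal rows, $B$ is symmetric, and both are known, with entries in $[0,1]$. Let
$$
R(A,B)=\inf_{\hat\theta}\ \sup_{|\theta|\le1/2}\mathbb E_\theta(\hat\theta-\theta)^2 .
$$

### Previous results

The main theorem of [CO] (Theorem 2) states that $R(A,B)\ge ck/n$ for all $A,B$ and $n\ge12k$. Their Theorem 4 matches this bound if $|\theta|\le\kappa$, all entries of $A$ and $B$ are at distance at least $2\kappa$ from $1/2$, and $k^3\log k\le c\kappa^4n$. Their spectral upper bound needs rank and separation conditions. They leave open a tight uniform upper bound for arbitrary SBMs.

The fast pointwise rates of [BCCZ] require distinct rows, and the entrywise spectral bounds of [AFWZ] require an eigengap. Without such assumptions, the $n\times n$ matrix of edge probabilities can be estimated with squared Frobenius error of order $k^2+n\log k$, and this is optimal [GLZ, KTV]. Dividing by the area $(n/k)^2$ of one block gives only $k^2\log k/n+k^4/n^2$ for an individual entry.

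### New results

**Theorem 1.**

(a) For all $A,B$, if $\nu\ge2$ is the number of rows of $M^0$ equal to its first row, then
$$R(A,B)\ge c\min\Big\{1,\frac{k\log\nu}{n}\Big\}.$$

(b) In the worst case,
$$\sup_{A,B}R(A,B)\ge c\min\Big\{1,\ \frac{k\log k}{n}+\frac{k^3}{n^2}\Big\}.$$

(c) For all $A,B$,
$$R(A,B)\le C\,\frac{k\log k}{n}\Big(1+\frac{k^2}{n}\Big)^2 .$$

In particular, $\sup_{A,B}R(A,B)\asymp k\log k/n$ for $k\le\sqrt n$, and $\sup_{A,B}R(A,B)\asymp1$ for $k\ge n^{2/3}$.

Part (a) contains the main theorem of [CO]. Part (b) shows that the range $k\le\sqrt n$ for the rate $k\log k/n$ is optimal up to a factor $\sqrt{\log n}$.

Now let the whole matrix be unknown. For symmetric matrices $M,M'$, possibly of different sizes, put
$$
\delta_0(M,M')=\min_{\mathcal R}\ \max_{(a,a'),(b,b')\in\mathcal R}|M_{ab}-M'_{a'b'}| .
$$
The minimum is over relations between the two sets of classes in which every class occurs. For matrices of equal size, let $\delta\ge\delta_0$ be the same minimum over bijections. Thus $\delta$ is the maximum norm up to label switching. Both $\delta_0$ and $\delta$ are pseudometrics.

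**Theorem 2.**

(a) Over all SBMs in which every class has probability at least $1/k$, with the proportions and the number of classes unknown,
$$\inf_{\hat M}\sup_{\pi,M}\mathbb E\,\delta_0(\hat M,M)^2\asymp\min\Big\{1,\frac{k\log k}n\Big\}.$$

(b) Over all SBMs with $k$ equiprobable classes,
$$
c\min\Big\{1,\frac{k\log k}n+e^{-6n/k^2}\Big\}\le\inf_{\hat M}\sup_M\mathbb E\,\delta(\hat M,M)^2\le C\Big(\frac{k\log k}n+e^{-cn/k^2}\Big).
$$
Hence uniformly consistent estimation in $\delta$ is possible if and only if $k=o(\sqrt n)$.

The bounds in Theorem 1 do not match when $\sqrt n\ll k\ll n^{2/3}$. We make no claim that the estimators run in polynomial time.

**A correction.** Section 4.3 of [CO] states the lower bound $\min\{k^2/n,\sqrt{k\log k/n}\}$ for the quadratic risk, with fixed balanced labels and all entries of $A,B$ equal to $1/2$. That expression is the detection boundary of [BI] for the *unsquared* signal size, and it does not bound the quadratic risk. Indeed, take $k\ge3$, and let $r\asymp n/k$ be at most the smallest class size. As $S$ ranges over sets of size $r$, the average of $M^\theta_{\sigma(i)\sigma(j)}-\frac12$ over $S\times S$ has extreme values $0$ and $\theta$. The sum of the two empirical extremes therefore has risk $O(k\log k/n)$, by the union bound used for (G2) below.

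**Methods.** Theorem 1(a) uses the standard second moment method for sparse signals [BI, BMVVX]. Section 3 draws on least cut norm fitting [BCCG], the comparison of fractional overlays of two partitions [P], sample splitting [LZ] and neighbourhood smoothing [ZLZ]. The main new ingredients are Lemma 3 and the matching functional of Section 5.

## 2. Lower bounds

We use Le Cam's inequality: if two parameters are at pseudodistance $\Delta$, the minimax quadratic risk is at least $\Delta^2(1-\mathrm{TV})/4$. We also use
$$\mathrm{TV}\le\tfrac12\sqrt{\chi^2},\qquad \mathrm{TV}\le\sqrt{\mathrm{KL}/2},\qquad 1-\mathrm{TV}\ge\tfrac12e^{-\mathrm{KL}},$$
and $\mathrm{KL}(\mathrm{Ber}(p)\,\|\,\mathrm{Ber}(q))\le(p-q)^2/(q(1-q))$.

**Proof of Theorem 1(a).** Let $T$ be the set of vertices in the $\nu$ classes whose rows in $M^0$ equal the first row. Let $v_i$ be $1$ if $\sigma(i)=1$, $-1$ if $\sigma(i)=2$, and $0$ otherwise. Let $s$ be the size of the support of $v$, and put $p=s/|T|$, with $0/0=0$.

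Since $\mathbb Es=2n/k$ and $\mathbb Ep\le2/\nu$, with probability at least $3/4$ we have
$$s\le16n/k,\qquad p\le16/\nu. \tag{1}$$
Condition on $T$, on $s$, and on the labels outside $T$. Assume (1) and $s>0$; if $s=0$, the conditional law does not depend on $\theta$.

For $\theta=0$ the conditional law of $X$ is a product measure, with edge probability $1/2$ inside $T$. For general $\theta$ the edge probabilities change by $\theta v_iv_j$, where $v$ is uniform among vectors in $\{0,\pm1\}^T$ with $s$ nonzero entries. If $v'$ is an independent copy of $v$, the two conditional laws satisfy
$$
1+\chi^2=\mathbb E\prod_{i<j}(1+4\theta^2v_iv_jv_i'v_j')\le\mathbb E e^{2\theta^2\langle v,v'\rangle^2}.
$$

The overlap of the two supports is hypergeometric. Hoeffding's comparison with sampling with replacement [H, Theorem 4] gives
$$\mathbb Ee^{t\langle v,v'\rangle}\le(1-p+p\cosh t)^s.$$
Put $L=\log(e/p)$. Then $\log(1-p+p\cosh t)\le2t^2/L$. Indeed, for $|t|\ge L/2$ the left side is at most $|t|$. For $|t|<L/2$ it is at most $pt^2e^{L/2}/2\le t^2/L$. Hence, with $G$ standard normal,
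$$
1+\chi^2\le\mathbb Ee^{2\theta G\langle v,v'\rangle}\le\mathbb Ee^{8s\theta^2G^2/L}=(1-16s\theta^2/L)^{-1/2},
$$
provided $16s\theta^2<L$.

By (1), $L\ge\max\{1,\log(e\nu/16)\}\ge\frac13\log\nu$. Take $\theta^2=\min\{\frac14,\frac{k\log\nu}{1536n}\}$. Then $\chi^2\le\sqrt2-1$, so the conditional total variation distance is at most $1/3$. The unconditional distance is at most $1/4+1/3$, and Le Cam's inequality applies. ∎

**Proof of Theorem 1(b).** Taking all entries of $A,B$ equal to $1/2$ gives $\nu=k$, and hence the term $k\log k/n$.

For the other term let $J=\lfloor k/2\rfloor$. Let $M(t_1,\dots,t_J)$ have diagonal blocks $Q^{t_1},\dots,Q^{t_J}$ and all other entries $1/2$. Put $h=\min\{1/(4J),\sqrt k/(4n)\}$, and choose $A,B$ so that
$$M^\theta=M(\theta,h,2h,\dots,(J-1)h).$$
Then $M^0=M(0,h,\dots,(J-1)h)$, while $M^{Jh}$ is a relabelling of $M(h,2h,\dots,Jh)$.

These two matrices have entries in $[\frac14,\frac34]$. They differ by $h$ in at most $2k$ entries and agree elsewhere. Even if the labels are revealed, their Kullback–Leibler divergence is at most
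$$\binom n2\cdot\frac2k\cdot\frac{16h^2}3\le\frac13.$$
So $\theta=0$ and $\theta=Jh$ give laws of $X$ at total variation distance at most $1/2$. Finally, $Jh\ge\min\{1/4,k^{3/2}/(12n)\}$. ∎

**Lower bounds in Theorem 2.** If all entries of $A,B$ are $1/2$, then $\delta_0(M^0,M^\theta)=|\theta|$. The proof of Theorem 1(a) therefore gives the bound $c\min\{1,k\log k/n\}$ in both parts. For $k=2$ this also absorbs the exponential term.

For $k\ge3$, compare the matrices $(\mathbf 1\{a,b\le j\})_{a,b}$ for $j=\lfloor k/2\rfloor$ and $j=\lfloor k/2\rfloor+1$. Their $\delta$-distance is $1$. In both cases the graph is the same function of $n$ independent $\mathrm{Ber}(j/k)$ variables. Thus $\mathrm{KL}\le6n/k^2$, which gives the exponential term. ∎

## 3. Clustering rows in the maximum norm

In this section every class has probability at least $1/k$. We write $\|\cdot\|$ for the maximum norm of a vector and $|\cdot|$ for its Euclidean norm.

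Fix disjoint vertex sets $V_0,V_1,V_2$ of size $N=\lfloor n/3\rfloor$. Put $m=N/k$ and $r=\lfloor m/8\rfloor$, and fix
$$\eta\ge C_0\sqrt{\frac{\log k}m},$$
where $C_0$ is a sufficiently large constant. All losses are at most $1$, so in proving upper bounds we may assume $m\ge C_0\log k$. Then $m\asymp n/k$ and $r\ge m/9$.

Call an event *likely* if its complement has probability $O(1/m)$. The complement of a likely event contributes $O(\eta^2)$ to the risk. If a construction below is undefined, the estimator returns an arbitrary admissible value.

Put $P_{ij}=M_{\sigma(i)\sigma(j)}$, including for $i=j$. For a matrix $Y$, let $Y[S,T]$ be its average over $S\times T$. Define
$$d(a,b)=\max_c|M_{ac}-M_{bc}|,\qquad\text{so that}\qquad|M_{ab}-M_{a'b'}|\le d(a,a')+d(b,b').\tag{2}$$

The following two events are likely.

* **(G1)** Each class has at least $0.9m$ vertices in each $V_i$. If $\pi$ is uniform on $[k]$, it also has at most $1.1m$.
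* **(G2)** $|(X-P)[S,T]|\le\eta$ whenever $|S|,|T|\ge r$, and $\|X-P\|_{\rm op}\le C\sqrt n$.

(G1) follows from Chernoff's bound. For the first part of (G2), averaging reduces to $|S|=|T|=r$. The diagonal then contributes at most $1/r\le\eta/2$. By Hoeffding's inequality, the rest exceeds $\eta/2$ in absolute value with probability at most $2e^{-r^2\eta^2/4}$. There are at most $(Ck)^{2r}$ pairs $S,T$, so a union bound suffices. The operator norm bound holds with probability at least $1-4e^{-n}$, by the standard estimate for symmetric matrices with independent, bounded, centred entries [V, Corollary 4.4.8]; the diagonal adds at most $1$.

### 3.1 Features

Choose a partition $(S_t)$ of $V_0$ into at most $k$ parts of size at least $r$, and a matrix $\hat P\in[0,1]^{V_0\times V_0}$ constant on every $S_t\times S_{t'}$, so as to minimise
$$\max\big\{|(X-\hat P)[S,T]|:\ S,T\subseteq V_0,\ |S|,|T|\ge r\big\}.$$
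For each class $a$, define a vector $F_a$ by
$$F_a(t)=\frac1{|S_t|}\sum_{j\in S_t}M_{a\sigma(j)}.$$
The fitted partition need not resemble the true one. Nevertheless, it preserves all distances between rows.

**Lemma 3.** On (G1) and (G2), $d(a,b)\le\|F_a-F_b\|+8\eta$ for all classes $a,b$.

*Proof.* The true partition and matrix are competitors in the minimisation. So $|(\hat P-P)[S,T]|\le2\eta$ for all $S,T\subseteq V_0$ of size at least $r$.

Let $C_a$ be the set of vertices of class $a$ in $V_0$. Fix a class $c$, and put $\kappa_t=|C_c\cap S_t|/|C_c|$. Columns of $\hat P$ in the same part are equal, so
$$\hat P[C_a,C_c]=\sum_t\kappa_t\,\hat P[C_a,S_t].$$
Replacing $\hat P$ by $P$ on both sides gives $|M_{ac}-\sum_t\kappa_tF_a(t)|\le4\eta$. The probability vector $\kappa$ does not depend on $a$. Apply this inequality to $a$ and to $b$. ∎

For $v\in V_1\cup V_2$ we observe the feature $f_v=(X[\{v\},S_t])_t$. Call $v$ *good* if $\|f_v-F_{\sigma(v)}\|\le\eta$, and *bad* otherwise. Put $\zeta_v=0$ for good $v$, and $\zeta_v=\|f_v-F_{\sigma(v)}\|$ for bad $v$.

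Condition on the labels and edges within $V_0$. The pairs $(\sigma(v),f_v)$ are then i.i.d. Given also $\sigma(v)$, Hoeffding's inequality gives $\mathbb P(\|f_v-F_{\sigma(v)}\|>x)\le2ke^{-2rx^2}$. Integrating this tail, we get, under the same conditioning,
$$
\mathbb E\zeta_v^2\le\eta^2k^{-10},\qquad\mathbb E\zeta_v\le\eta k^{-10},\qquad\mathbb P(v\text{ is bad})\le k^{-10}.\tag{3}
$$
Thus $\sum_{v\in V_i}\zeta_v$ has conditional mean at most $\frac12r\eta k^{-3}$ and conditional variance at most $N\eta^2k^{-10}$. By Chebyshev's inequality, the following event is likely.

* **(G3)** $\sum_{v\in V_i}\zeta_v\le r\eta k^{-3}$ for $i=1,2$.

On (G3), each of $V_1,V_2$ contains at most $rk^{-3}\le m/64$ bad vertices.

### 3.2 Cells

Call $v\in V_1$ *dense* if $\|f_v-f_{v'}\|\le2\eta$ for at least $r$ vertices $v'\in V_1$. Among the features of dense vertices, choose a maximal set of *centres* $z_1,\dots,z_L$ at pairwise distances greater than $8\eta$.

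For $v\in V_1\cup V_2$, let $\ell(v)$ be the index of the centre nearest to $f_v$, with ties broken by a fixed rule. We say that $v$ lies in *cell* $\ell(v)$. Let $\hat R_l$ consist of the first $r$ vertices of $V_2$ in cell $l$, and put
$$\bar M_{ll'}=X[\hat R_l,\hat R_{l'}].$$

**Lemma 4.** On (G1)–(G3) there are distinct classes $a_1,\dots,a_L$ such that:

1. $\|z_l-F_{a_l}\|\le3\eta$, and every $F_a$ is within $9\eta$ of a centre.
2. Every good vertex of class $a_l$ lies in cell $l$.
3. $\|F_{\sigma(v)}-z_{\ell(v)}\|\le11\eta+2\zeta_v$ for all $v\in V_1\cup V_2$.
4. $d(a,a_l)\le\|F_a-z_l\|+11\eta$ for all $a,l$.
5. $|\bar M_{ll'}-M_{a_la_{l'}}|\le46\eta$ for all $l,l'$.

Parts 1–4 use only the restrictions of (G1)–(G3) to $V_0\cup V_1$.

*Proof.* The feature of a dense vertex is within $2\eta$ of the feature of some good vertex. This gives a class $a_l$ with $\|z_l-F_{a_l}\|\le3\eta$. These classes are distinct because the centres are $8\eta$-separated. Every good vertex of $V_1$ is dense, and every class has one. Maximality of the set of centres completes part 1.

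A good vertex of class $a_l$ has its feature within $4\eta$ of $z_l$, which gives part 2. Next, put $e=\|f_v-F_{\sigma(v)}\|\le\eta+\zeta_v$. By part 1, $\|f_v-z_{\ell(v)}\|\le e+9\eta$, which gives part 3. Part 4 follows from Lemma 3 and part 1.

Parts 3 and 4 imply
$$d(\sigma(v),a_{\ell(v)})\le22\eta+2\zeta_v.\tag{4}$$
The sets $\hat R_l$ exist by part 2. By (2), (4) and (G3), $P[\hat R_l,\hat R_{l'}]$ is within $44\eta+4\eta k^{-3}$ of $M_{a_la_{l'}}$. Now (G2) gives part 5. ∎

## 4. Upper bounds in Theorem 2

Take $\eta=C_0\sqrt{\log k/m}$.

**Part (a).** Relate class $a$ to cell $l$ if $\|F_a-z_l\|\le9\eta$. By Lemma 4, every class and every cell occurs, and related pairs satisfy $d(a,a_l)\le20\eta$. Thus $\delta_0(\bar M,M)\le86\eta$ on a likely event. ∎

**Part (b).** We must decide how many times to repeat each cell. Join two centres if their distance is at most $22\eta$. The vertices of any finite connected graph can be ordered so that consecutive vertices are at graph distance at most $3$ [K]. Number the centres so that each component is an interval of indices, and consecutive centres in a component are within $66\eta$.

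Condition on the labels and edges within $V_0\cup V_1$, and assume that (G1)–(G3) hold there. For $v\in V_2$ define
$$
K_{al}=\mathbb P(\ell(v)=l\mid\sigma(v)=a,\ v\text{ good}),\qquad G_l=\sum_{l'\le l}\sum_aK_{al'}.
$$
Then $G_0=0$ and $G_L=k$. By Lemma 4(2), $G_l-G_{l-1}\ge1$. By Lemma 4(3), $K_{al}>0$ implies $\|F_a-z_l\|\le11\eta$. So each row of $K$ is supported in one component, and $G_l$ is an integer whenever $l$ ends a component.

Let $\hat G_l$ be $m^{-1}\#\{v\in V_2:\ell(v)\le l\}$ rounded to the nearest integer. By (3), the mean before rounding is within $k^{-9}$ of $G_l$. The Dvoretzky–Kiefer–Wolfowitz inequality [M] says that an empirical distribution function of $N$ i.i.d. observations has uniform error above $t$ with probability at most $2e^{-2Nt^2}$. Take $t=1/(4k)$. Outside an event of probability $2e^{-N/(8k^2)}$, we obtain
$$|\hat G_l-G_l|<1\quad\text{for all }l.\tag{5}$$
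In particular, $\hat G_l=G_l$ whenever $l$ ends a component.

For $u\in(0,k]$, let $l(u)=\min\{l:G_l\ge u\}$ and $\hat l(u)=\min\{l:\hat G_l\ge u\}$. Our estimator is
$$\hat M_{st}=\bar M_{\hat l(s)\hat l(t)},\qquad s,t\in[k].$$
On (5), the indices $l(u)$ and $\hat l(u)=\hat l(\lceil u\rceil)$ lie in the same component. They differ by at most one, because the increments of $G$ are at least one.

Draw $a$ uniformly from $[k]$, then $l$ from $K_{a\cdot}$, then $u$ uniformly from $(G_{l-1},G_l]$. Then $s=\lceil u\rceil$ is uniform on $[k]$, and $\|F_a-z_{\hat l(s)}\|\le77\eta$ almost surely. The law of $(a,s)$, multiplied by $k$, is a doubly stochastic matrix. By Birkhoff's theorem its support contains a permutation $\tau$.

Lemma 4(4) gives $d(a,a_{\hat l(\tau(a))})\le88\eta$ for every $a$. By (2) and Lemma 4(5), $\delta(\hat M,M)\le222\eta$. The total failure probability is $O(1/m)+2e^{-N/(8k^2)}$. ∎

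## 5. Proof of Theorem 1(c)

Theorem 2 does not imply this result. In the example of Section 2, $\delta(M^0,M^{Jh})\le h$, although $\theta$ has moved by $Jh$. The difficulty is that $B$ may contain many approximate copies of a block $Q^t$.

We therefore add up the contributions of all such blocks and subtract the expected contribution of $A,B$. We first analyse this sum using the true labels, and then approximate it from the data.

From now on $M=M^\theta$, $\pi$ is uniform on $[k]$, and
$$\eta^2=C_0^2\,\frac{\log k}m\Big(1+\frac km\Big).$$

### 5.1 Scores of pairs of classes

Let $\tilde M$ be $M$ with each diagonal entry $M_{aa}$ replaced by $1-M_{aa}$. Its first two rows are equal. Fix a sign $\varepsilon\in\{+1,-1\}$. For $g\in\mathbb R^k$ and $a\ne b$, define
$$
D_a=M_{aa}-\tfrac12,\qquad\lambda(g)=\|\tilde Mg\|,\qquad\lambda_{ab}=\lambda(e_a-e_b),
$$
$$
w_{ab}=\varepsilon\frac{D_a+D_b}2-4\lambda_{ab},\qquad\iota_a=\min_{c\ne a}d(a,c).
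$$

**Lemma 5.**

1. $w_{12}=\varepsilon\theta$. For distinct $b,b'\ge3$ we have $w_{1b}+w_{2b'}\le w_{12}+w_{bb'}$. For every $b\ge 3$ we have $w_{1b}=w_{2b}\le w_{12}$.
2. If $w_{ab}\ge0$, then $\iota_a\ge\max\{w_{ab},|D_a|/2\}$.

*Proof.* Both $\tilde M_{aa}$ and $\tilde M_{bb}$ are within $\lambda_{ab}$ of $M_{ab}$. Hence $|D_a-D_b|\le2\lambda_{ab}$, and
$$w_{ab}\le\varepsilon D_a-3\lambda_{ab},\qquad|M_{aa}-M_{ab}|\ge2|D_a|-\lambda_{ab}.\tag{6}$$
Part 1 follows from $\lambda_{12}=0$, the triangle inequality for $\lambda$, and (6).

For $c\notin\{a,b\}$,
$$
2d(a,c)\ge|M_{aa}-M_{ca}|+|M_{ab}-M_{cb}|\ge|M_{aa}-M_{ab}|-\lambda_{ab}\ge2|D_a|-2\lambda_{ab}.
$$
Also $d(a,b)\ge|M_{aa}-M_{ab}|$. Therefore $\iota_a\ge|D_a|-\lambda_{ab}\ge w_{ab}$. If $w_{ab}\ge0$, then (6) gives $\lambda_{ab}\le|D_a|/3$, and part 2 follows. ∎

### 5.2 A matching functional

Let $u_j$, $j\in V_1$, be auxiliary independent uniform variables on $[0,1]$, and put $\omega_j=u_j^2$. For $y\in\mathbb R^{V_1}$ define the seminorm
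$$
\begin{aligned}
\|y\|_\omega&=\max\Big\{\sum_j\alpha_j|y_j|:\ 0\le\alpha_j\le\frac{\omega_j}r,\ \sum_j\alpha_j\le1\Big\}\\
&=\min_{s\ge0}\Big\{s+\frac1r\sum_j\omega_j(|y_j|-s)_+\Big\}.
\end{aligned}\tag{7}
$$
This is a weighted average of the largest coordinates. The equality is linear programming duality, as in [RU]. The first formula gives
$$\|y\|_\omega\le\min\Big\{\|y\|,\ \frac{|y|}{\sqrt r},\ \frac1r\sum_j|y_j|\Big\}.\tag{8}$$
Call a minimiser $s$ in (7) a *threshold* for $y$. The right derivative at a minimiser is nonnegative, so
$$\sum_j\omega_j\mathbf 1\{|y_j|>s\}\le r.\tag{9}$$

Let $I$ be a finite set, $x\in\mathbb R^I$, and $U\in\mathbb R^{I\times V_1}$ a matrix with columns $U_j$. Put $H(g)=\|U^{\mathsf T}g\|_\omega$.

A *matching* $\mu$ is a set of disjoint pairs in $I$. A *$\mu$-family* is a collection $(g_i)$ of nonzero vectors with disjoint supports, each of the form $\sum_{\{a,b\}\in\mu}c_{ab}(e_a-e_b)$ with $c_{ab}\in\{0,\pm1\}$. Matchings and families may be empty. Define
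$$
\begin{aligned}
\Lambda(\mu)&=\max_{\mu\text{-families}}\ \sum_i\big(H(g_i)-14\eta|g_i|\big),\\
\Psi(\mu)&=\sum_{\{a,b\}\in\mu}\Big(\varepsilon\frac{x_a+x_b}2-200\eta\Big)-4\Lambda(\mu),\\
\Phi_\varepsilon(I;x,U)&=\max_\mu\Psi(\mu).
\end{aligned}
$$
The quantity $\Lambda(\mu)$ stands in for $\sum_\mu\lambda_{ab}$. Its Euclidean penalty rewards merging pairs into one vector, and this will control the variance.

Since the supports in a family are disjoint,
$$
|\Phi_\varepsilon(I;x,U)-\Phi_\varepsilon(I;x',U')|\le\sum_{a\in I}\big(|x_a-x_a'|+4\|U_{a\cdot}-U'_{a\cdot}\|_\omega\big).\tag{10}
$$

### 5.3 Oracle data

Let $R_a$ consist of the first $r$ vertices of class $a$ in $V_2$. If there are too few, add fictitious vertices of class $a$, with edges drawn from the model. This serves only the analysis, and it does not occur on (G1). For $a\in[k]$ and $j\in V_1$, put
$$
x_a=X[R_a,R_a]-\tfrac12,\qquad
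U_{aj}=\begin{cases}X[R_a,\{j\}],&\sigma(j)\ne a,\\1-X[R_a,\{j\}],&\sigma(j)=a.\end{cases}
$$
The variables $x_a$, the columns $U_j$ and the variables $u_j$ are mutually independent. We have $\operatorname{Var}x_a\le r^{-2}$. On (G1) and (G2), $|x_a-D_a|\le\eta$.

Write $\Phi_\varepsilon(I)$ for the functional applied to the oracle rows indexed by $I\subseteq[k]$, and put $I_0=\{3,\dots,k\}$. Rows $3,\dots,k$ of $M^\theta$ do not involve $\theta$. So the law of $\Phi_\varepsilon(I_0)$ does not depend on $\theta$.

Put $W_{aj}=U_{aj}-\tilde M_{a\sigma(j)}$ and, for $g\ne0$,
$$\xi_j(g)=\big(|\langle g,W_j\rangle|/|g|-\eta\big)_+.$$
Let $\mathcal E$ be the event that both of the following hold.

* **(E1)** $\sum_{j\in V_1:\sigma(j)=c}\omega_j\ge2r$ for every class $c$.
* **(E2)** $\sum_i\sum_j\xi_j(g_i)^2\le r\eta^2$ for every collection $(g_i)$ of nonzero vectors in $\{0,\pm1\}^k$ with disjoint supports.

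**Lemma 6.** We have $\mathbb P(\mathcal E^c)\le Ce^{-cm}$. On $\mathcal E$, for every nonzero $g\in\{0,\pm1\}^k$ and every threshold $s$ for $U^{\mathsf T}g$,
$$|H(g)-\lambda(g)|\le2\eta|g|,\qquad s\ge\lambda(g)-2\eta|g|.\tag{11}$$

*Proof.* Each sum in (E1) is a sum of $N$ independent variables in $[0,1]$ with total mean $m/3$, and $2r\le m/4$. So (E1) fails with probability at most $ke^{-cm}$. The factor $k$ can be absorbed because $m\ge C_0\log k$.

Condition on the labels and fix a collection in (E2). The variables $\xi_j(g_i)$ are independent, and there are at most $kN=k^2m$ of them. Hoeffding's inequality gives $\mathbb P(\xi_j(g_i)>t)\le2e^{-2r\eta^2}e^{-2rt^2}$ for $t\ge0$. Hence
$$\mathbb Ee^{r\xi_j(g_i)^2}\le1+2e^{-2r\eta^2}\le1+k^{-2}.$$
The inequality in (E2) therefore fails with probability at most $e^{m-r^2\eta^2}$. There are at most $(2k+1)^k\le e^{3k\log k}$ collections. Since $r^2\eta^2\ge C_0^2(m+k)\log k/81$, a union bound proves the first claim.

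On $\mathcal E$, (8) gives
$$\|W^{\mathsf T}g\|_\omega\le|g|\Big(\eta+\Big(\frac1r\sum_j\xi_j(g)^2\Big)^{1/2}\Big)\le2\eta|g|.$$
By (E1), the vector $((\tilde Mg)_{\sigma(j)})_j$ has $\omega$-seminorm exactly $\lambda(g)$. This proves the first inequality in (11).

Choose $c$ with $|(\tilde Mg)_c|=\lambda(g)$. By (E1) and (9), the vertices $j$ of class $c$ with $|\langle g,U_j\rangle|\le s$ have total $\omega$-weight at least $r$. Each of them satisfies $|\langle g,W_j\rangle|\ge\lambda(g)-s$. Hence $\lambda(g)-s\le\|W^{\mathsf T}g\|_\omega\le2\eta|g|$. ∎

Define the set of well-isolated classes
$$I^*=\big\{a:\ \iota_a\ge\max\{100\eta,|D_a|/2\}\big\}.$$

**Lemma 7.** On $\mathcal E$, (G1) and (G2), every $I$ with $I^*\subseteq I\subseteq[k]$ satisfies
$$\Phi_\varepsilon(I)=\Phi_\varepsilon([k])=\Phi_\varepsilon(I_0)+(\varepsilon\theta)_++O(\eta).$$

*Proof.* Let $\mu'$ be a matching obtained from $\mu$ by adding the pair $\{a,b\}$. Then
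$$H(e_a-e_b)-14\sqrt2\,\eta\le\Lambda(\mu')-\Lambda(\mu)\le H(e_a-e_b).$$
For the lower bound, add $e_a-e_b$ to an optimal $\mu$-family. For the upper bound, set coordinates $a,b$ to zero in an optimal $\mu'$-family, and use that $H$ is a seminorm. Together with (11), this gives
$$\big|\Psi(\mu')-\Psi(\mu)-(w_{ab}-200\eta)\big|\le100\eta.\tag{12}$$

So every pair in an optimal matching on $[k]$ has $w_{ab}\ge100\eta$. By Lemma 5(2), both its classes lie in $I^*$. This proves the first equality.

An optimal matching on $I_0$ can be used on $[k]$ either with or without the pair $\{1,2\}$. By (12), $\Phi_\varepsilon([k])\ge\Phi_\varepsilon(I_0)+(\varepsilon\theta)_+-O(\eta)$.

Conversely, take an optimal matching on $[k]$. If exactly one of its pairs meets $\{1,2\}$, delete that pair. If two pairs $\{1,b\}$ and $\{2,b'\}$ do, replace them by $\{b,b'\}$. The result is a matching on $I_0$. By (12) and Lemma 5(1), $\Psi$ has decreased by at most $(\varepsilon\theta)_++O(\eta)$. ∎

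### 5.4 The variance

One vertex of $V_1$ can influence many pairs at once. The next proof shows that the penalty in $\Lambda$ makes these influences add only in the Euclidean sense.

**Lemma 8.** $\operatorname{Var}\Phi_\varepsilon(I_0)=O\big(\eta^2(1+k/m)\big)$.

*Proof. Step 1: a deterministic bound.* Take any matching $\mu$, any optimal $\mu$-family $(g_i)$, and thresholds $s_i$ for $U^{\mathsf T}g_i$. Put
$$t_j=\sum_i\big(|\langle g_i,U_j\rangle|-s_i\big)_+.$$
Always $t_j\le k$. We claim that on $\mathcal E$,
$$\sum_j\omega_jt_j^2\le160\,kr\eta^2.\tag{13}$$

Let $J_j=\{i:|\langle g_i,U_j\rangle|>s_i,\ \xi_j(g_i)\le\eta\}$. By (11), $|\langle g_i,U_j\rangle|-s_i\le|g_i|(3\eta+\xi_j(g_i))$. Therefore
$$t_j\le4\eta\sum_{i\in J_j}|g_i|+4\sum_i|g_i|\,\xi_j(g_i).\tag{14}$$

Suppose $J_j$ is nonempty, and put $c=\sigma(j)$. For $i\in J_j$, (11) gives
$$|(\tilde Mg_i)_c|\ge s_i-2\eta|g_i|\ge H(g_i)-6\eta|g_i|.$$
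Form $g=\sum_{i\in J_j}\pm g_i$, choosing the signs so that every term contributes nonnegatively to $(\tilde Mg)_c$. By (11) again,
$$H(g)\ge\sum_{i\in J_j}\big(H(g_i)-6\eta|g_i|\big)-2\eta|g|.$$
Replacing the vectors $g_i$, $i\in J_j$, by $g$ gives another $\mu$-family. Optimality implies
$$H(g)-14\eta|g|\le\sum_{i\in J_j}\big(H(g_i)-14\eta|g_i|\big).$$
The last two inequalities yield
$$\sum_{i\in J_j}|g_i|\le2|g|=2\Big(\sum_{i\in J_j}|g_i|^2\Big)^{1/2}.$$

Insert this in (14). Cauchy–Schwarz and $\sum_i|g_i|^2\le k$ give, for every $j$,
$$t_j^2\le128\eta^2\sum_{i\in J_j}|g_i|^2+32k\sum_i\xi_j(g_i)^2.$$
Multiply by $\omega_j\le1$ and sum over $j$. Using (9) for the first term and (E2) for the second proves (13).

*Step 2: differentiation in the weights.* Write $\Phi=\Phi_\varepsilon(I_0)$ and fix $(x,U)$. The minimum in (7) may be restricted to the finite set $\{0\}\cup\{|y_j|\}_j$, which does not depend on $\omega$. So $\Phi$ is built from finitely many affine functions of $\omega$ by linear combinations, maxima and minima.

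It follows that $\Phi$ is Lipschitz in $\omega$. Off a finite union of hyperplanes, an optimal choice of matching, family and thresholds stays optimal in a neighbourhood. With $t_j$ computed from that choice,
$$\frac{\partial\Phi}{\partial\omega_j}=-\frac{4t_j}r,\qquad\Big(\frac{\partial\Phi}{\partial u_j}\Big)^2=\frac{64\,\omega_jt_j^2}{r^2}.$$

*Step 3: Efron–Stein.* For a function $\Phi$ of independent coordinates, $\operatorname{Var}\Phi\le\sum_i\mathbb E(\Phi-\Phi^{(i)})^2$, where $\Phi^{(i)}$ is any square-integrable function of the coordinates other than the $i$th [BLM, Theorem 3.1]. Our coordinates are the variables $x_a$ and the pairs $(U_j,u_j)$.

Replacing $x_a$ by its mean contributes at most $r^{-2}$, by (10). Setting $u_j=0$ removes all dependence on $(U_j,u_j)$. By Cauchy–Schwarz,
$$\big(\Phi-\Phi|_{u_j=0}\big)^2\le\int_0^1\Big(\frac{\partial\Phi}{\partial u_j}\Big)^2du_j.$$
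Since $u_j$ is uniform and independent of all the other variables,
$$
\operatorname{Var}\Phi\le\frac k{r^2}+\frac{64}{r^2}\,\mathbb E\sum_j\omega_jt_j^2
\le\frac k{r^2}+\frac{64}{r^2}\big(160\,kr\eta^2+Nk^2\,\mathbb P(\mathcal E^c)\big).
$$
By Lemma 6 and $m\ge C_0\log k$, this is $O(k\eta^2/m+1/m)$. ∎

### 5.5 Removing the oracle

Put $\rho_l=\min_{l'\ne l}\|z_l-z_{l'}\|$, with $\min\emptyset=\infty$. Call cell $l$ *clean* if
$$\rho_l>22\eta,\qquad|\bar M_{ll}-\tfrac12|\le3\rho_l,\qquad\#\{v\in V_2:\ell(v)=l\}<1.5m.$$
For a clean cell $l$ and $j\in V_1$, put
$$
\hat x_l=\bar M_{ll}-\tfrac12,\qquad
\hat U_{lj}=\begin{cases}X[\hat R_l,\{j\}],&\ell(j)\ne l,\\1-X[\hat R_l,\{j\}],&\ell(j)=l.\end{cases}
$$
Let $\hat\Phi_\varepsilon=\Phi_\varepsilon(\{\text{clean cells}\};\hat x,\hat U)$. This is a function of $X$ and $\omega$ alone.

**Lemma 9.** On (G1)–(G3), the set $\hat I=\{a_l:l\text{ clean}\}$ contains $I^*$, and $\hat\Phi_\varepsilon=\Phi_\varepsilon(\hat I)+O(\eta)$.

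*Proof. Well-isolated classes give clean cells.* Let $a\in I^*$, and choose $l$ with $\|F_a-z_l\|\le9\eta$. Then $d(a,a_l)\le20\eta<\iota_a$, so $a_l=a$.

For $l'\ne l$, Lemma 4 gives $\iota_a\le d(a,a_{l'})\le\|z_l-z_{l'}\|+14\eta$. Hence $\rho_l\ge0.86\,\iota_a>22\eta$, and
$$|\bar M_{ll}-\tfrac12|\le|D_a|+46\eta\le2.46\,\iota_a\le3\rho_l.$$
By (4), every good vertex in cell $l$ has class $a$. So the cell has at most $1.1m+m/64$ vertices in $V_2$, and it is clean.

*Clean cells are almost exactly classes.* Fix a clean cell $l$, and put $a=a_l$. Suppose it contains a good vertex of class $c$. By Lemma 4(3) and $\rho_l>22\eta$, it then contains all good vertices of class $c$. It also contains all good vertices of class $a$. If $c\ne a$, it would have at least $1.8m-m/64$ vertices in $V_2$, which is too many. So a good vertex lies in cell $l$ if and only if it has class $a$.

Call $v$ *misplaced* if exactly one of $\ell(v)=l$ and $\sigma(v)=a$ holds. A misplaced vertex is bad, so $\zeta_v>\eta$. Let $v'$ be a good vertex of the same class as $v$. Exactly one of $\ell(v),\ell(v')$ equals $l$, so Lemma 4(3) gives $\rho_l\le22\eta+2\zeta_v$. Also $|D_a|\le3\rho_l+46\eta$. Together with (4), this shows that
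$$|D_a|+d(\sigma(v),a)=O(\zeta_v)\quad\text{for every misplaced }v.\tag{15}$$

*The error from using $\hat R_l$ in place of $R_a$.* The sets $\hat R_l$ and $R_a$ are the first $r$ elements of two sets that differ in at most $rk^{-3}$ vertices. Hence $y=(\mathbf 1_{\hat R_l}-\mathbf 1_{R_a})/r$ satisfies $|y|^2\le2k^{-3}/r$. By (G2), (15) and (G3),
$$
|(X-P)y|=O(1/k),\qquad\|Py\|\le\frac1r\sum_{v\in\hat R_l}d(\sigma(v),a)=O(\eta k^{-3}).
$$
Since $r^{-1/2}\le\eta$, these bounds and (8) give
$$
|\hat x_l-x_a|=\big|\big\langle Xy,(\mathbf 1_{\hat R_l}+\mathbf 1_{R_a})/r\big\rangle\big|=O(\eta/k),\qquad\|(Xy)|_{V_1}\|_\omega=O(\eta/k).
$$

*The error from using $\ell(j)$ in place of $\sigma(j)$.* For $j\in V_1$,
$$|\hat U_{lj}-U_{aj}|\le|(Xy)_j|+\mathbf 1\{j\text{ misplaced}\}\,\big|1-2X[R_a,\{j\}]\big|.$$
The last absolute value is at most $2\big(|D_a|+d(\sigma(j),a)+|W_{aj}|\big)$. By (G2), $|W_{a\cdot}|=O(\sqrt{n/r})=O(\sqrt k)$. By (8), (15), (G3) and Cauchy–Schwarz, the misplaced vertices contribute an $\omega$-seminorm of at most
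$$
\frac Cr\Big(\sum_{j\in V_1}\zeta_j+\sqrt{rk^{-3}}\,\sqrt k\Big)=O(\eta/k).
$$

Thus $|\hat x_l-x_a|+\|\hat U_{l\cdot}-U_{a\cdot}\|_\omega=O(\eta/k)$ for each clean cell. The classes $a_l$ are distinct, so (10) finishes the proof. ∎

### 5.6 The estimator

Let $Z=\Phi_{+1}(I_0)-\Phi_{-1}(I_0)$. Its mean depends only on $n,k,A,B$, so it is known. Define $\hat\theta$ as the projection onto $[-\frac12,\frac12]$ of
$$\hat\Phi_{+1}-\hat\Phi_{-1}-\mathbb EZ.$$
By Lemmas 7 and 9, on a likely event,
$$\hat\Phi_{+1}-\hat\Phi_{-1}=Z+\theta_+-(-\theta)_++O(\eta)=Z+\theta+O(\eta).$$
By Lemma 8, uniformly in $\theta$, $A$ and $B$,
$$
\mathbb E_\theta(\hat\theta-\theta)^2\le2\operatorname{Var}Z+O(\eta^2)+O(1/m)
=O\Big(\frac{\log k}m\Big(1+\frac km\Big)^2\Big).
$$
Averaging $\hat\theta$ over $\omega$ gives a nonrandomised estimator whose risk is no larger. Since $m\asymp n/k$, Theorem 1(c) follows. ∎
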